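\documentclass[10pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\BB}{\mathbb B}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d_c}
\newcommand{\bc}{\partial_c}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Commuting extensions for Rumin complexes]{Commuting extension operators for Rumin complexes on domains in Heisenberg groups}
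\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct extension operators for Rumin forms on bounded domains in the Heisenberg groups. They are bounded on all Lebesgue spaces at once and commute with the Rumin differential in a neighborhood of the domain. Every domain with $C^{1,1}$ boundary is covered, whatever its characteristic set. The construction yields the sharp Poincar\'e and Sobolev inequalities in every degree without loss of domain, in particular on Kor\'anyi balls. We also prove that the sharp Poincar\'e inequality fails on Carnot--Carath\'eodory balls. These two results answer a question of Baldi, Franchi, and Pansu. The three-dimensional case is restated for horizontal vector fields.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On the Heisenberg group $\HH=\HH^n$, the exterior derivative mixes terms of different homogeneity. Rumin's complex $(E^\bullet,\dc)$ removes this defect: it computes the de~Rham cohomology, and its differential is homogeneous in the horizontal derivatives~\cite{rumin94}. The operator $\dc$ from degree $k-1$ to degree $k$ has order
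\[
a_k:=2 \ \text{ if } k=n+1,\qquad a_k:=1 \ \text{ otherwise}.
\]
The Lebesgue theory of this complex is well developed on the whole group and in the interior of a ball. Much less is known up to the boundary of a domain. One obstacle is that a smooth boundary usually has characteristic points, where it is tangent to the contact distribution.

We address the boundary theory by means of extension operators. They exist on the \emph{admissible} domains of Definition~\ref{def:adm}. This class contains every bounded domain with $C^{1,1}$ boundary in the Euclidean sense, and hence every Kor\'anyi ball.

\begin{theorem}\label{thm:ext}
Let $\Omega\subset\HH$ be admissible. There exist an open set $U\supset\overline\Omega$ and linear operators
\[
\cA:L^p(\Omega,E^k)\to L^p(\HH,E^k),\qquad 0\le k\le 2n+1,\quad 1\le p\le\infty,
\]
which are bounded, do not depend on $p$, and satisfy $(\cA\omega)|_\Omega=\omega$. If $\omega$ and $\dc\omega$ are integrable on $\Omega$, then
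\[
\dc\cA\omega=\cA\dc\omega\quad\text{in } U .
\]
On $\HH$, the two sides differ by an operator of finite rank with smooth, compactly supported values.
\end{theorem}

The main application concerns estimates for primitives. Let $Q:=2n+2$ be the homogeneous dimension, and consider exponents with
\begin{equation}\label{eq:range}
1\le p\le q\le\infty,\qquad \frac1p-\frac1q\le\frac{a_k}{Q}.
\end{equation}
We call $(p,q)$ \emph{critical} if the last inequality is an equality. A critical pair is \emph{limiting} if $p=1$ or $q=\infty$. A form on $\Omega$ is \emph{exact} if it has a primitive among the distributions on $\Omega$. On a contractible domain, this holds for every closed form of positive degree.

\begin{theorem}\label{thm:ineq}
Let $\Omega$ be admissible, let $1\le k\le 2n+1$, and assume~\eqref{eq:range}.
\begin{enumerate}
\item[(i)] Exclude the triples $(k,p,q)=(1,Q,\infty)$ and $(2n+1,1,\frac{Q}{Q-1})$. Then every exact $\omega\in L^p(\Omega,E^k)$ has a primitive $\phi$ with
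\begin{equation}\label{eq:poincare}
\dc\phi=\omega\ \text{ in }\Omega,\qquad \|\phi\|_{L^q(\Omega)}\le C\|\omega\|_{L^p(\Omega)} .
\end{equation}
\item[(ii)] If $(p,q)$ is not limiting and $\omega\in L^p(\Omega,E^k)$ has a distributional primitive with compact support in $\Omega$, then~\eqref{eq:poincare} holds for some $\phi$ with compact support in $\Omega$.
\end{enumerate}
\end{theorem}

Part (i) is known as the Poincar\'e inequality and part (ii) as the Sobolev inequality. For the two excluded triples, even the interior estimate is false. The hypothesis on the domain cannot be omitted for metric balls.

\begin{theorem}\label{thm:cc}
Let $\BB\subset\HH^n$ be the Carnot--Carath\'eodory unit ball and let $k=2n$. The Poincar\'e inequality~\eqref{eq:poincare} fails on $\BB$ for every critical pair with $p>1$. If $n\ge2$ and $p\ge\frac{2n}{2n-1}$, then it fails for every $q>p$.
\end{theorem}

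\subsection{Inequalities with loss of domain}

In degree $k=1$, estimate~\eqref{eq:poincare} is the Sobolev--Poincar\'e inequality for functions. It holds on Carnot--Carath\'eodory balls and, more generally, on John domains~\cite{jerison,gn}. Domains of class $C^{1,1}$ are John domains~\cite{mm}, and scalar Sobolev extension operators are available for them~\cite{nhieu}.

For higher degrees, Baldi, Franchi, and Pansu proved the sharp inequalities on the whole group, together with \emph{interior} versions. In the interior Poincar\'e inequality, the datum is given on a ball and the primitive is estimated on a smaller ball. They treat $1<p\le q<\infty$ in~\cite{bfp22}, the limiting case $p=1$ in~\cite{bfp20}, and the limiting case $q=\infty$ in~\cite{bfp23}. In~\cite{bfp22} they ask whether the loss of domain can be avoided for suitable domains, such as the balls of a left-invariant homogeneous distance. The top degree, which is the horizontal divergence equation, is studied in~\cite{bfp24}. We know of no earlier answer in the degrees $2\le k\le 2n$.

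Theorems~\ref{thm:ineq} and~\ref{thm:cc} show that the answer depends on the distance. It is positive for the Kor\'anyi distance and for the distances of Hebisch and Sikora~\cite{hs}, whose balls are smooth. It is negative for the Carnot--Carath\'eodory distance, even though the scalar inequality holds there.

\subsection{Extensions from potentials}

On Euclidean Lipschitz domains, the regularized Poincar\'e operators of~\cite{il,cm} give potentials up to the boundary. Extensions that preserve the regularity of the exterior derivative were constructed in~\cite{hlz}. Licht~\cite{licht} obtains extensions that \emph{commute} with it. He extends the potentials instead of the form, and treats a finite-dimensional remainder separately on a collar. Schematically,
\begin{equation}\label{eq:scheme}
\cA=\dd\,\cP+\cP\,\dd+\cS ,
\end{equation}
where $\cP$ is a potential operator followed by an extension, and $\cS$ is a cochain map of finite rank. This is the idea on which the present paper is built.

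\subsection{Construction and application}

The Euclidean potential operators lose derivatives when transplanted to Rumin's complex. We therefore construct the extended potential $\cP$ in~\eqref{eq:scheme} directly, one scale at a time.

At each dyadic scale we define a cochain map $\cS_j$ of finite rank. It tests a form against smooth substitutes for simplices that lie well inside $\Omega$, and it returns a smooth form on a neighborhood of $\overline\Omega$. Consecutive maps are joined by homotopies whose norms decay geometrically. The sum of these homotopies is $\cP$. The maps $\cS_j$ need not reproduce constant forms, but the cochain property alone forces them to converge weakly to the identity.

Besides Theorems~\ref{thm:ext} and~\ref{thm:ineq}, we obtain an $L^p$ de~Rham theorem and the compactness underlying Hodge theory on admissible domains. For Gaffney-type inequalities under additional conditions at the boundary, see~\cite{fms}.

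\subsection{Context}

The passage from cochains to forms by a partition of unity goes back to Weil~\cite{weil}, and our test simplices are built by the method of acyclic carriers. Discretization is used for Rumin complexes in~\cite{pr}. Gmeineder and Schiffer~\cite{gs} extend Euclidean divergence-free fields by combining integrals over simplices with a partition of unity. Our geometric hypothesis is modeled on the higher-order uniformity conditions of~\cite{alestalo,hy}. The proofs use that Rumin forms of a given degree have a single weight, so they do not cover general Carnot groups.

\subsection{Organization of the paper}

Section~\ref{sec:rumin} recalls the Rumin complex, and Section~\ref{sec:domains} introduces admissible domains. Section~\ref{sec:potential} constructs the potential operator. Section~\ref{sec:ext} proves Theorems~\ref{thm:ext} and~\ref{thm:ineq}, and Section~\ref{sec:cc} proves Theorem~\ref{thm:cc}. Section~\ref{sec:vector} specializes the results to vector fields.

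\subsection*{Notation}

We write $m:=2n+1$. The letter $C$ denotes constants that may depend on the domain and the exponents, but not on a scale or a base point. Bounded sets in $C^\infty$ refer to locally uniform bounds on each derivative.

\section{Rumin forms on the Heisenberg group}\label{sec:rumin}

This section fixes conventions and lists the properties of Rumin's complex that we use.

\subsection{Distances and similarities}

The group $\HH$ is $\mathbb C^n\times\RR$ with the product
\[
(z,t)\cdot(z',t')=\Big(z+z',\ t+t'+\tfrac12\operatorname{Im}\textstyle\sum_i\bar z_iz_i'\Big).
\]
The Kor\'anyi distance is $\varrho(x,y):=\|x^{-1}\cdot y\|$, where $\|(z,t)\|:=(|z|^4+16t^2)^{1/4}$. The symbols $\dist$ and $B(x,r)$ refer to $\varrho$, whereas $D(x,r)$ is a Euclidean ball. The balls $B(x,r)$ are convex and have Lebesgue measure $cr^Q$, and $B(0,1)\subset D(0,1)$. On bounded sets, the identity map between the two metrics is uniformly continuous in both directions. The \emph{similarities}
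\[
\lambda_{x,r}(z,t):=x\cdot(rz,r^2t),\qquad x\in\HH,\quad r>0,
\]
form a group of affine maps, and $\lambda_{x,r}$ multiplies $\varrho$ by $r$.

\subsection{The Rumin complex}

We express all forms in a left-invariant frame. Define the weights $w_k:=k$ for $k\le n$ and $w_k:=k+1$ for $k>n$, so that $a_k=w_k-w_{k-1}$. The following facts are due to Rumin~\cite{rumin94,rumin99}; see also the exposition in~\cite{bfp22}.

\begin{proposition}\label{prop:rumin}
There are spaces $E^k$ of left-invariant $k$-forms, with $E^0=\RR$, and a complex of differential operators $\dc:C^\infty(\HH,E^{k-1})\to C^\infty(\HH,E^k)$ with these properties.
\begin{enumerate}
\item[(a)] If $\omega$ has values in $E^k$, then $\lambda_{x,r}^*\omega=r^{w_k}\,\omega\circ\lambda_{x,r}$.
\item[(b)] There are differential operators $\Pi$ from differential forms to Rumin forms and $\iota$ in the opposite direction, both equal to the identity in degree zero, such that
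\[
\dc\Pi=\Pi\dd,\qquad \dd\iota=\iota\dc,\qquad \Pi\iota=\operatorname{Id},\qquad \operatorname{Id}-\iota\Pi=\dd\mathsf h+\mathsf h\dd
\]
for some differential operator $\mathsf h$.
\item[(c)] The operators $\dc$ and $\Pi$ commute with pullback by similarities.
\item[(d)] The wedge product pairs $E^k$ perfectly with $E^{m-k}$. If $\alpha$ has degree $k-1$ and $\alpha$ or $\beta$ has compact support, then $\int\dc\alpha\wedge\beta=(-1)^k\int\alpha\wedge\dc\beta$.
\end{enumerate}
\end{proposition}

In the customary notation, $E^k=E_0^k$, $\iota=\Pi_E$, and $\Pi=\Pi_{E_0}\Pi_E$. By (b), smooth and distributional Rumin forms on any open set compute its de~Rham cohomology. By (a) and (c), constant forms $e\in E^k$ are closed, because $w_{k+1}\ne w_k$.

\subsection{Test chains}

Let $\cD_k(O):=C_c^\infty(O,E^k)$ for open $O$, paired with forms by $\langle\omega,\sigma\rangle=\int\omega\cdot\sigma$. Let $\bc:\cD_k(O)\to\cD_{k-1}(O)$ be the transpose of $\dc$. We call $\sigma\in\cD_k(O)$ a \emph{cycle} if $\bc\sigma=0$ when $k\ge1$, and if $\int\sigma=0$ when $k=0$. By (b), (d), and Poincar\'e duality,
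\begin{equation}\label{eq:homology}
\{\text{cycles in }\cD_k(O)\}\big/\,\bc\cD_{k+1}(O)\;\cong\;\widetilde H_k(O;\RR),
\end{equation}
naturally with respect to inclusions of open sets. The transpose of the pullback by $\lambda=\lambda_{x,r}$ is
\begin{equation}\label{eq:push}
\lambda_*\sigma=r^{w_k-Q}\,\sigma\circ\lambda^{-1}.
\end{equation}
It commutes with $\bc$ and preserves cycles.

\section{Admissible domains}\label{sec:domains}

We state the geometric hypothesis, verify it for smooth domains, and convert it into a uniform filling estimate.

\subsection{Definition and examples}

For an open set $\Omega$ we write $\Omega_{x,r}:=\lambda_{x,r}^{-1}(\Omega)$ and
\[
\Omega(x,r,\eps):=\{y\in B(x,r)\mid \dist(y,\Omega^c)>\eps r\}.
\]

\begin{definition}\label{def:adm}
A bounded domain $\Omega$ is \emph{admissible} if there are $R_0>0$, $\Lambda\ge1$, $\eps_0\in(0,1)$, and for each $\eps\in(0,1)$ a number $\eps'\in(0,\eps/\Lambda]$, such that for all $x\in\overline\Omega$ and $r\le R_0$:
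\begin{enumerate}
\item[(A1)] the set $\Omega(x,r,\eps_0)$ is not empty;
\item[(A2)] the inclusion $\Omega(x,r,\eps)\subset\Omega(x,\Lambda r,\eps')$ induces zero on reduced real homology.
\end{enumerate}
\end{definition}

Condition (A1) shows that $\partial\Omega$ has no Lebesgue density point. Hence $\partial\Omega$ is a null set.

\begin{lemma}\label{lem:cone}
Let $\Omega$ be a bounded domain and $\eta,R\in(0,1]$. Suppose that for all $x\in\partial\Omega$ and $r\le R$ there is $b\in D(0,1)$ such that $\Omega_{x,r}$ contains every straight segment from $\Omega_{x,r}\cap D(0,\eta)$ to $D(b,\eta)$. Then $\Omega$ is admissible.
\end{lemma}

\begin{proof}
Fix $c\in(0,1)$ with $B(0,4c)\subset D(0,\eta)$. Let $x\in\overline\Omega$ and $r\le cR$. If $B(x,2r)\subset\Omega$, then $\Omega(x,r,\eps)=B(x,r)$ is convex, and both conditions hold. Otherwise choose $x'\in\partial\Omega\cap B(x,2r)$ and apply $\lambda_{x',r/c}^{-1}$. This maps $\Omega$ to $\Omega':=\Omega_{x',r/c}$ and $B(x,2r)$ into $D(0,\eta)$. Let $b$ be the point provided for $\Omega'$.

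If $y$ is the image of a point of $\Omega(x,r,\eps)$, then $B(y,c\eps)\subset\Omega'\cap D(0,\eta)$. This ball contains $D(y,\eta')$ for some $\eta'\le\eta$ that depends only on $\eps$ and $\eta$. Therefore
\[
D\big((1-\tau)y+\tau b,\eta'\big)\subset\Omega',\qquad 0\le\tau\le1 .
\]
The straight-line contraction to $b$ thus stays in $D(0,1)$, at a distance from the complement of $\Omega'$ that is bounded below in terms of $\eps$ and $\eta$. This proves (A2).

The image $y_0$ of $x$ is a limit of points of $\Omega'\cap D(0,\eta)$. Hence $D((1-\tau)y_0+\tau b,\tau\eta)\subset\Omega'$ for $0<\tau\le1$. For a small $\tau$ depending only on $c$, the center of this ball lies in $B(y_0,c)$. This proves (A1).
\end{proof}

\begin{proposition}\label{prop:examples}
Every bounded domain with $C^{1,1}$ boundary is admissible. So is every bounded convex domain that satisfies \textup{(A1)}.
\end{proposition}

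\begin{proof}
In the convex case, $\Omega_{x,r}$ is convex because similarities are affine. Lemma~\ref{lem:cone} applies with any $b\in\lambda_{x,r}^{-1}\Omega(x,r,\eps_0)$ and a fixed small $\eta$.

Now let $\Omega=\{g<0\}$ with $g\in C^{1,1}$ and $\nabla g\neq0$ on $\partial\Omega$. For $x\in\partial\Omega$, let $(\xi,\tau)\in\mathbb C^n\times\RR$ be the Euclidean gradient of $y\mapsto g(x\cdot y)$ at the origin. There are $c_0,C_0>0$, independent of $x$, such that $c_0\le|(\xi,\tau)|\le C_0$ and such that $f:=g\circ\lambda_{x,r}$ satisfies
\[
|\nabla_zf-r\xi|\le C_0r^2,\qquad |\partial_tf-r^2\tau|\le C_0r^3\qquad\text{on } D(0,1)
\]
for $r\le1$. Assume $r\le c_0/(8C_0)$. We choose a unit vector $\nu$ as follows.
\begin{itemize}
\item If $|\xi|\ge4C_0r$, let $\nu:=(\xi/|\xi|,0)$. Then $\partial_\nu f\ge\frac34r|\xi|$ and $|\nabla f|\le\frac74r|\xi|$.
\item If $|\xi|<4C_0r$, then $|\tau|\ge c_0/2$, and we let $\nu:=(0,\operatorname{sgn}\tau)$. Then $\partial_\nu f\ge\frac14c_0r^2$ and $|\nabla f|\le7C_0r^2$.
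\end{itemize}
In both cases $0<|\nabla f|\le L\,\partial_\nu f$ on $D(0,1)$, with $L:=28C_0/c_0$. Put $b:=-\nu/2$ and $\eta:=1/(8L)$. For $y\in D(0,\eta)$ and $b'\in D(b,\eta)$ we get
\[
\nabla f\cdot(b'-y)\le-\tfrac12\partial_\nu f+2\eta|\nabla f|<0\qquad\text{on } D(0,1).
\]
So $f$ decreases along the segment from $y$ to $b'$. As $\Omega_{x,r}=\{f<0\}$, Lemma~\ref{lem:cone} applies.
\end{proof}

\begin{remark}
The class $C^{1,1}$ cannot be replaced by $C^{1,\alpha}$ with $\alpha<1$. Suppose that $\Omega$ coincides with $\{t>|z|^{1+\alpha}\}$ near the origin. Testing with bump functions of $t/r^2$ near that point shows that the critical inequality fails already for $k=1$.
\end{remark}

\subsection{Uniform fillings}

From here until Section~\ref{sec:cc}, the domain $\Omega$ is admissible.

\begin{lemma}\label{lem:fill}
Let $k\ge0$ and $\eps\in(0,1)$, and let $\cB\subset C^\infty(\HH,E^k)$ be bounded. There exist $\eps^*>0$ and a bounded set $\cB^*\subset C^\infty(\HH,E^{k+1})$ with the following property. If $x\in\overline\Omega$, $2r\le R_0$, and $\beta\in(\lambda_{x,r})_*\cB$ is a cycle supported in $\Omega(x,r,\eps)$, then $\beta=\bc\gamma$ for some $\gamma\in(\lambda_{x,r})_*\cB^*$ supported in $\Omega(x,3\Lambda r,\eps^*)$.
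\end{lemma}

\begin{proof}
Let $\eps'$ be the number that Definition~\ref{def:adm} assigns to $\eps/4$. Fix a finite cover of $B(0,1)$ by closed balls of radius $\eps/4$, and a finite cover of $B(0,2\Lambda)$ by closed balls of radius $\eps'/4$. Given $x$ and $r$, write $\Omega':=\Omega_{x,r}$. Let $F$ be the union of the balls in the first cover that meet $\Omega'(0,1,\eps)$. Let $F'$ be the union of the balls in the second cover that meet $\Omega'(0,2\Lambda,\eps')$. The triangle inequality gives
\[
\Omega'(0,1,\eps)\subset F\subset\Omega'(0,2,\eps/4),\qquad
\Omega'(0,2\Lambda,\eps')\subset F'\subset\Omega'(0,3\Lambda,\eps'/2).
\]
Let $Z$ be the Fr\'echet space of cycles supported in $F$. By (A2) and~\eqref{eq:homology}, the operator $\bc$ maps the Fr\'echet space
\[
\{\gamma\in C^\infty(\HH,E^{k+1})\mid\supp\gamma\subset F',\ \supp\bc\gamma\subset F\}
\]
onto $Z$. The set $\cB\cap Z$ is relatively compact by the Arzel\`a--Ascoli theorem. A continuous linear surjection between Fr\'echet spaces lifts compact sets to compact sets~\cite{treves}. Hence $\cB\cap Z$ lies in the image of a bounded set, which depends only on $\cB$, $F$, and $F'$. Only finitely many pairs $(F,F')$ occur as $x$ and $r$ vary. We let $\cB^*$ be the union of the corresponding sets and put $\eps^*:=\eps'/2$.
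\end{proof}

\section{Potential operators}\label{sec:potential}

We first build cochain maps and homotopies at each scale and then sum the homotopies.

\subsection{Partitions of unity and test simplices}

Fix a small $r_0>0$ and set
\[
r_j:=2^{-j}r_0,\qquad U_j:=\{x\in\HH\mid\dist(x,\Omega)<r_j\},\qquad j\ge0 .
\]
Choose a maximal $r_j$-separated subset $\{x_v\mid v\in V_j\}$ of $\overline\Omega$. The finite index sets $V_j$ are taken to be disjoint and ordered, and we write $r_v:=r_j$ for $v\in V_j$. By comparison of volumes, the balls $B(x_v,3r_j)$, $v\in V_j$, have bounded overlap.

Let $\zeta\in C_c^\infty(B(0,3))$ equal one on $B(0,2)$. Define
\[
\zeta_v:=\zeta\circ\lambda_{x_v,r_v}^{-1},\qquad
\psi_v:=\zeta_v\prod_{v'\in V_j,\ v'<v}(1-\zeta_{v'}),\qquad
\chi_j:=\sum_{v\in V_{j+3}}\psi_v .
\]
Then $\sum_{v\in V_j}\psi_v=1$ on $U_j$. The cutoff $\chi_j$ equals one on $U_{j+3}$ and has compact support in $U_{j+1}$. The functions $\psi_v\circ\lambda_{x,r_v}$ and $\chi_j\circ\lambda_{x,r_j}$ form a bounded set in $C^\infty(\HH)$ as $x$, $v$, and $j$ vary.

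A \emph{$k$-simplex} is a tuple $s=(v_0,\dots,v_k)$ with entries in $V_j\cup V_{j+1}$ for some $j$, such that the balls $B(x_{v_i},3r_{v_i})$ have a common point. Repetitions are allowed. The face $s^i$ is obtained by deleting $v_i$. We write $x_s:=x_{v_0}$, $r_s:=r_{v_0}$, and $\lambda_s:=\lambda_{x_s,r_s}$.

\begin{lemma}\label{lem:simplices}
If $r_0$ is small enough, there are constants $A,\eps>0$ and, for each $k$-simplex $s$, an element $\sigma_s\in\cD_k(\Omega)$ such that
\begin{gather}
\int\sigma_s=1\quad(k=0),\qquad \bc\sigma_s=\sum_{i=0}^k(-1)^i\sigma_{s^i}\quad(k\ge1),\label{eq:chain}\\
\supp\sigma_s\subset\Omega(x_s,Ar_s,\eps),\qquad |\sigma_s|\le Cr_s^{w_k-Q}.\label{eq:size}
\end{gather}
Here $\sigma_s=0$ for $k>m$.
\end{lemma}

\begin{proof}
We use induction on $k\le m+1$, with constants $A_k$ and $\eps_k$ that do not depend on $r_0$. We prove in addition that the elements $(\lambda_s^{-1})_*\sigma_s$ form a bounded set in $C^\infty$. By~\eqref{eq:push}, this implies the bound in~\eqref{eq:size}.

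For a vertex $v$, pick $y_v\in\Omega(x_v,r_v,\eps_0)$. Let $\sigma_v$ be the image under $(\lambda_{y_v,\eps_0r_v/2})_*$ of a fixed function in $C_c^\infty(B(0,1))$ with integral one.

Let $k\ge1$ and $\beta:=\sum_i(-1)^i\sigma_{s^i}$. By~\eqref{eq:chain} in degree $k-1$, this is a cycle. We have $\varrho(x_s,x_{s^i})\le9r_s$ and $\frac12\le r_{s^i}/r_s\le2$. With $A':=2A_{k-1}+9$, the cycle $\beta$ is therefore supported in $\Omega(x_s,A'r_s,\tilde\eps)$ for a fixed $\tilde\eps>0$. Moreover, the similarities $\lambda_{x_s,A'r_s}^{-1}\lambda_{s^i}$ stay in a compact set. Thus $\beta\in(\lambda_{x_s,A'r_s})_*\cB$ for a fixed bounded set $\cB$. If $2A'r_0\le R_0$, then Lemma~\ref{lem:fill} provides $\sigma_s$.

For $k=m+1$ we have $E^k=0$, and the lemma shows that $\beta=0$. For larger $k$ there is nothing to prove.
\end{proof}

\subsection{Operators at a fixed scale}

Let $\omega$ be a distribution on $\Omega$ with values in $E^k$. Define
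\[
\cS_j\omega:=\Pi\sum_s\langle\omega,\sigma_s\rangle\,\psi_{v_0}\,\dd\psi_{v_1}\wedge\dots\wedge\dd\psi_{v_k},
\]
where $s$ runs over the $k$-simplices with entries in $V_j$. To connect two scales, we work on $\HH\times[0,1]$ with last coordinate $\tau$. Put $\Psi_v:=(1-\tau)\psi_v$ for $v\in V_j$ and $\Psi_v:=\tau\psi_v$ for $v\in V_{j+1}$. Define
\[
W_j\omega:=\sum_s\langle\omega,\sigma_s\rangle\,\Psi_{v_0}\,\dd\Psi_{v_1}\wedge\dots\wedge\dd\Psi_{v_k},
\qquad
\cK_j\omega:=\Pi\int_0^1\partial_\tau\mathbin{\lrcorner}W_j\omega\;\dd\tau ,
\]
where $s$ now runs over the $k$-simplices with entries in $V_j\cup V_{j+1}$. The operators $\cS_j$ and $\cK_j$ have finite rank and take values in smooth Rumin forms with compact support in $\HH$.

\begin{lemma}\label{lem:identities}
For every distributional Rumin form $\omega$ on $\Omega$,
\begin{alignat}{2}
\dc\cS_j\omega&=\cS_j\dc\omega&\qquad&\text{in }U_j,\label{eq:cochain}\\
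\cS_{j+1}\omega-\cS_j\omega&=\dc\cK_j\omega+\cK_j\dc\omega&&\text{in }U_{j+1}.\label{eq:step}
\end{alignat}
\end{lemma}

\begin{proof}
Fix $x\in U_{j+1}$. Only vertices with $x\in B(x_v,3r_v)$ contribute at $x$, and every tuple of such vertices is a simplex. By~\eqref{eq:chain},
\[
W_j\dc\omega=\sum_{i=0}^{k+1}(-1)^i\sum_{s=(v_0,\dots,v_{k+1})}\langle\omega,\sigma_{s^i}\rangle\,\Psi_{v_0}\,\dd\Psi_{v_1}\wedge\dots\wedge\dd\Psi_{v_{k+1}} .
\]
In the $i$-th term, we sum over $v_i$ first. Since $\sum_v\Psi_v=1$ and $\sum_v\dd\Psi_v=0$, the terms with $i\ge1$ vanish and the term with $i=0$ equals $\dd W_j\omega$. Hence $\dd W_j\omega=W_j\dc\omega$ on $U_{j+1}\times[0,1]$. The same computation with the functions $\psi_v$, followed by $\Pi$, proves~\eqref{eq:cochain}.

The pullbacks of $W_j\omega$ to $\tau=0$ and $\tau=1$ are the sums that define $\cS_j\omega$ and $\cS_{j+1}\omega$. The homotopy formula for a cylinder, followed by $\Pi$, proves~\eqref{eq:step}.
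\end{proof}

We say that an integral operator from $\Omega$ to $\HH$ has \emph{type $(j,a)$} if its kernel is bounded by $Cr_j^{a-Q}$ and vanishes at $(x,y)$ unless
\begin{equation}\label{eq:type}
\varrho(x,y)\le Cr_j\qquad\text{and}\qquad\dist(y,\Omega^c)\ge r_j/C .
\end{equation}
By Schur's test, such an operator has norm at most $Cr_j^a$ on every $L^p$.

\begin{lemma}\label{lem:types}
On forms of degree $k$, the operators $\cS_j$ and $[\dc,\chi_j]\cK_j$ have type $(j,0)$, and $\cK_j$ has type $(j,a_k)$. The constants do not depend on $j$.
\end{lemma}

\begin{proof}
Each of these operators has the form $\omega\mapsto\sum_s\langle\omega,\sigma_s\rangle\theta_s$. Here $\theta_s$ is a Rumin form supported in $B(x_s,3r_s)$, of degree $l=k-1$ for $\cK_j$ and $l=k$ otherwise. It is obtained from the functions $\psi_v$ and $\chi_j$ by operations that commute with $\lambda_s^*$. So the forms $\lambda_s^*\theta_s$ are bounded in $C^\infty$, and Proposition~\ref{prop:rumin}(a) gives $|\theta_s|\le Cr_j^{-w_l}$. A bounded number of simplices contribute at each point. The claim follows from~\eqref{eq:size}.
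\end{proof}

\begin{lemma}\label{lem:weak}
If $\omega\in L^1(\Omega,E^k)$, then $\cS_j\omega\to\omega$ weakly in $L^1(\Omega,E^k)$.
\end{lemma}

\begin{proof}
We use induction on $k$. The $\cS_j$ are uniformly bounded on $L^1$, so it suffices to treat $\omega=fe$ with $f\in C_c^\infty(\HH)$ and $e\in E^k$ constant. By Lemma~\ref{lem:types},
\[
|\cS_j(fe)(x)-f(x)\,\cS_je(x)|\le C\sup_{\varrho(x,y)\le Cr_j}|f(y)-f(x)| ,
\]
and the right side tends to zero uniformly. It remains to show that $\cS_je\to e$ weakly-$*$ in $L^\infty(\Omega)$. This sequence is bounded, so convergence in distributions is enough.

For $k=0$ we have $\cS_j1=1$ on $\Omega$. For $k\ge1$, the closed form $e$ equals $\dc\alpha$ for a smooth Rumin form $\alpha$ on $\HH$. By~\eqref{eq:cochain} and the induction hypothesis, $\cS_je=\dc\cS_j\alpha\to\dc\alpha=e$ in distributions on $\Omega$.
\end{proof}

\subsection{The global potential}

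We cut off each homotopy at its own scale and define
\[
\cP:=\sum_{j\ge0}\chi_j\cK_j .
\]

\begin{theorem}\label{thm:potential}
For $1\le p\le\infty$, the series converges in norm to a compact operator $\cP:L^p(\Omega,E^k)\to L^p(\HH,E^{k-1})$. Its kernel is supported in a bounded set and is bounded by $C\varrho(x,y)^{a_k-Q}$. The operator $\cP$ and its transpose map $L^p$ to $L^q$ for every non-limiting pair in~\eqref{eq:range}. If $\omega$ and $\dc\omega$ are integrable on $\Omega$, then
\begin{equation}\label{eq:homotopy}
\omega=\dc\cP\omega+\cP\dc\omega+\cS_0\omega\qquad\text{in }\Omega .
\end{equation}
\end{theorem}

\begin{proof}
The $j$-th term has finite rank and norm at most $Cr_j^{a_k}$, which gives convergence and compactness. The kernel is bounded by the sum of $Cr_j^{a_k-Q}$ over those $j$ with $Cr_j\ge\varrho(x,y)$. Since $a_k<Q$, this sum is at most $C\varrho(x,y)^{a_k-Q}$. The mapping properties follow from Young's inequality for non-critical pairs. For critical pairs with $1<p<q<\infty$, they follow from the Hardy--Littlewood--Sobolev inequality on $\HH$~\cite{folland}. Finally, $\chi_j=1$ on $\Omega$. We sum~\eqref{eq:step} over $j<J$ and let $J\to\infty$, using Lemma~\ref{lem:weak}.
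\end{proof}

\section{Extension of Rumin forms}\label{sec:ext}

The right side of~\eqref{eq:homotopy} makes sense on all of $\HH$ and is our extension. We must show that it is a function in $L^p$, with no singular part on $\partial\Omega$, and that it depends boundedly on $\omega$ alone.

\subsection{The commuting extension}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Define
\[
\cT_j:=\chi_j(\cS_{j+1}-\cS_j)+[\dc,\chi_j]\cK_j,\qquad \cA_J:=\cS_0+\sum_{j<J}\cT_j .
\]
Each $\cT_j$ has type $(j,0)$. Since $\chi_j$ is supported in $U_{j+1}$, identity~\eqref{eq:step} gives
\begin{equation}\label{eq:T}
\cT_j=\dc\,\chi_j\cK_j+\chi_j\cK_j\,\dc\qquad\text{on }\HH .
\end{equation}
In particular $\dc\cT_j=\cT_j\dc$, and therefore
\begin{equation}\label{eq:defect}
\dc\cA_J-\cA_J\dc=\dc\cS_0-\cS_0\dc .
\end{equation}

We claim that the $\cA_J$ are uniformly bounded on $L^1$ and on $L^\infty$. Let $l(x)$ be the largest $l$ with $x\in U_l$, where $l(x):=\infty$ on $\overline\Omega$ and $l(x):=0$ outside $U_0$. Near $x$ we have $\chi_j=0$ for $j\ge l(x)$ and $\chi_j=1$ for $j\le l(x)-3$. Put $i:=\min\{J,l(x)\}$ and $i':=\max\{i-2,0\}$. The sum defining $\cA_J$ telescopes to
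\[
\cA_J\omega(x)=\cS_{i'}\omega(x)+\sum_{i'\le j<i}\cT_j\omega(x).
\]
So the kernel of $\cA_J$ at $(x,y)$ satisfies the conditions of type $(i,0)$. Its integral in $y$ is bounded, which gives the $L^\infty$ estimate.

Now fix $y\in\Omega$ and integrate the kernel in $x$. For each value of $i$, the corresponding set of points $x$ contributes at most $C$. If $i<J$, then $x\notin\Omega$, and~\eqref{eq:type} shows that the contribution vanishes unless
\[
r_i/C\le\dist(y,\Omega^c)\le\varrho(x,y)\le Cr_i .
\]
This allows only a bounded number of values of $i$, and the $L^1$ estimate follows. By Schur's test, the $\cA_J$ are uniformly bounded on every $L^p$.

For $x\notin\overline\Omega$, the sequence $\cA_J\omega(x)$ is eventually constant, and we let $\cA\omega(x)$ be its limit. On $\Omega$ we set $\cA\omega:=\omega$. Since $\partial\Omega$ is a null set, this defines $\cA\omega$ almost everywhere. By Fatou's lemma, $\cA$ is bounded on every $L^p$.

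For $\omega\in L^1$, we have $\cA_J\omega\to\cA\omega$ weakly in $L^1(\HH)$. On $\Omega$, where $\cA_J=\cS_J$, this is Lemma~\ref{lem:weak}. Outside $\overline\Omega$, it follows by dominated convergence when $\omega$ is bounded, and then by density.

Suppose that $\omega$ and $\dc\omega$ are integrable. Passing to the limit in~\eqref{eq:T} and~\eqref{eq:defect}, we obtain on $\HH$ the identities
\begin{gather}
\cA\omega=\dc\cP\omega+\cP\dc\omega+\cS_0\omega,\label{eq:A}\\
\dc\cA\omega-\cA\dc\omega=(\dc\cS_0-\cS_0\dc)\omega .\notag
\end{gather}
The last operator has finite rank and smooth values with compact support. By~\eqref{eq:cochain}, these values vanish on $U:=U_0$.
\end{proof}

\subsection{Poincar\'e and Sobolev inequalities}

We next remove the finite-rank term for exact forms. Write $\cS_0\omega=\sum_s\langle\omega,\sigma_s\rangle\theta_s$ in degree $k$, and let $Y^k\subset C_c^\infty(\HH,E^k)$ be the finite-dimensional span of the $\theta_s$. Choose a linear map $G:Y^k\to Y^{k-1}$ such that $\dc Gy=y$ in $\Omega$ whenever $y$ agrees in $\Omega$ with an element of $\dc Y^{k-1}$. Set
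\[
\widehat\cP:=\cP+G\cS_0 .
\]
The kernel of $G\cS_0$ is bounded and has compact support in $\HH\times\Omega$. So $\widehat\cP$ has the mapping properties in Theorem~\ref{thm:potential}.

\begin{proposition}\label{prop:exact}
Let $k\ge1$ and $1\le p\le\infty$, and let $\omega\in L^p(\Omega,E^k)$ be exact. Then $\widetilde\omega:=\dc\widehat\cP\omega$ is an exact form on $\HH$ with compact support, and
\[
\widetilde\omega|_\Omega=\omega,\qquad\|\widetilde\omega\|_{L^p(\HH)}\le C\|\omega\|_{L^p(\Omega)} .
\]
\end{proposition}

\begin{proof}
Write $\omega=\dc u$ for a distribution $u$ on $\Omega$. By~\eqref{eq:cochain}, we have $\cS_0\omega=\dc\cS_0u$ in $\Omega$. Hence $\dc G\cS_0\omega=\cS_0\omega$ in $\Omega$. By~\eqref{eq:A},
\[
\widetilde\omega=\cA\omega-\cS_0\omega+\dc G\cS_0\omega\qquad\text{on }\HH,
\]
and the assertions follow from Theorem~\ref{thm:ext}.
\end{proof}

For limiting exponents we use the following interior estimates of Baldi, Franchi, and Pansu. Let $(p,q)$ be critical. Assume either that $p=1$ and $1\le k\le 2n$~\cite{bfp20}, or that $q=\infty$ and $2\le k\le 2n+1$~\cite{bfp23}. Then there is $\Lambda_0>1$ such that every exact $\omega\in L^p(B(0,\Lambda_0R),E^k)$ has a primitive $\phi$ on $B(0,R)$ with
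\begin{equation}\label{eq:interior}
\|\phi\|_{L^q(B(0,R))}\le C\|\omega\|_{L^p(B(0,\Lambda_0R))}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
(i) For non-limiting pairs, take $\phi:=\widehat\cP\omega$. For limiting pairs, choose $R$ with $\Omega\subset B(0,R)$, apply~\eqref{eq:interior} to $\widetilde\omega$, and restrict the primitive to $\Omega$.

(ii) Let $\omega=\dc u$, where $u$ has compact support in $\Omega$. Define $\phi$ by
\[
\int_\Omega\phi\wedge\beta:=(-1)^k\int_\Omega\omega\wedge\widehat\cP\beta,\qquad\beta\in L^\infty(\Omega,E^{m-k+1}).
\]
As $a_{m-k+1}=a_k$, the bound for the transpose gives $\|\phi\|_{L^q}\le C\|\omega\|_{L^p}$. Let $\delta:=\dist(\supp\omega,\Omega^c)>0$. By~\eqref{eq:type}, the contribution of $\cK_j$ to $\phi$ is supported at distance at least $\max\{r_j/C,\ \delta-Cr_j\}$ from $\Omega^c$. This is bounded below independently of $j$. So $\phi$ has compact support in $\Omega$.

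Let $\eta\in C_c^\infty(\Omega,E^{m-k})$. By Proposition~\ref{prop:exact}, the bounded form $\xi:=\eta-\widehat\cP\dc\eta$ is closed in $\Omega$. Mollify $\xi$ by averaging its left translates. The resulting forms are smooth and closed near $\supp u$, and they converge to $\xi$ weakly-$*$ there. Since $\omega=\dc u$, we conclude that $\int\omega\wedge\xi=0$. Therefore
\[
\int\dc\phi\wedge\eta=(-1)^k\int\phi\wedge\dc\eta=\int\omega\wedge\widehat\cP\dc\eta=\int\omega\wedge\eta ,
\]
which means that $\dc\phi=\omega$.
\end{proof}

\subsection{Cohomology and compactness}

We regard $\dc$ as an unbounded operator on $L^p(\Omega)$ with its maximal domain. For $p=2$, we write $\dc^*$ for its Hilbert space adjoint.

\begin{theorem}\label{thm:hodge}
For $1\le p\le\infty$, the $L^p$ Rumin complex of an admissible domain $\Omega$ has closed ranges. Its cohomology is finite-dimensional and isomorphic to $H^\bullet(\Omega;\RR)$. The space $\operatorname{Dom}(\dc)\cap\operatorname{Dom}(\dc^*)$, with the graph norm, embeds compactly into $L^2$.
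\end{theorem}

\begin{proof}
Theorem~\ref{thm:ineq} with $q=p$ shows that the ranges are closed and that the $L^p$ cohomology injects into the de~Rham cohomology. Let $\omega$ be smooth and closed on $\Omega$, with no growth condition. If $\gamma\in\cD_k(\Omega)$ annihilates exact forms, then $\langle\cS_j\omega,\gamma\rangle$ does not depend on $j$, by~\eqref{eq:step}. It converges to $\langle\omega,\gamma\rangle$, by~\eqref{eq:type} and Lemma~\ref{lem:weak} applied to a cutoff of $\omega$. By de~Rham's theorem, $\omega$ is cohomologous to $\cS_0\omega\in Y^k$. This proves surjectivity and finite dimension.

Let $\omega_i$ converge weakly to zero in $\operatorname{Dom}(\dc)\cap\operatorname{Dom}(\dc^*)$. By~\eqref{eq:homotopy}, we have $\cP\omega_i\in\operatorname{Dom}(\dc)$ and
\[
\|\omega_i\|_{L^2}^2=\langle\cP\omega_i,\dc^*\omega_i\rangle+\langle\cP\dc\omega_i,\omega_i\rangle+\langle\cS_0\omega_i,\omega_i\rangle .
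\]
The right side tends to zero because $\cP$ and $\cS_0$ are compact.
\end{proof}

\section{Carnot--Carath\'eodory balls}\label{sec:cc}

The Carnot--Carath\'eodory ball has a conical indentation at each pole. Under the similarities, this indentation shrinks to a half-line. We test the Poincar\'e inequality with small cycles that link it.

The explicit form of the geodesics~\cite{hz} gives $\BB=\{(z,t)\mid|z|<1,\ |t|<h(|z|)\}$, where
\[
h\Big(\frac{2\sin(\vartheta/2)}{\vartheta}\Big)=\frac{\vartheta-\sin\vartheta}{2\vartheta^2},\qquad0<\vartheta\le2\pi .
\]
Evaluating and differentiating at $\vartheta=2\pi$, we find $h(0)=\frac1{4\pi}$ and $h'(0)=\frac1{2\pi}\in(\frac18,\frac14)$. The ball is contractible by dilation.

\begin{proof}[Proof of Theorem~\ref{thm:cc}]
Suppose that~\eqref{eq:poincare} holds on $\BB$ in degree $2n$. Let $x_0:=(0,h(0))$ and $\BB_r:=\lambda_{x_0,r}^{-1}(\BB)$. By Proposition~\ref{prop:rumin}(a), every exact $\omega\in L^p(\BB_r,E^{2n})$ has a primitive with
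\begin{equation}\label{eq:scaled}
\|\phi\|_{L^q(\BB_r)}\le Cr^{Q(1/p-1/q)-a_{2n}}\|\omega\|_{L^p(\BB_r)} .
\end{equation}
Let $N:=\{|z|\le1,\ 1\le t\le4\}$. A point $(z,t)\in N$ lies in $\BB_r$ exactly if $r^2t<h(r|z|)-h(0)$. So for small $r$,
\begin{equation}\label{eq:spike}
N\cap\{|z|>32r\}\subset N\cap\BB_r\subset N\cap\{|z|>4r\}.
\end{equation}

We first construct the form. Let $\Theta$ be the pullback of the volume form of the sphere $S^{2n-1}$ under $(z,t)\mapsto z/|z|$. It is closed on $\{z\ne0\}$ and invariant under all $\lambda_{(0,\tau),\ell}$. Choose $f_1\in C_c^\infty(\{|z|<1\})$ equal to one for $|z|\le\frac12$, and $f_2\in C_c^\infty((1,4))$ equal to one on $[\frac32,\frac72]$. With $f(z,t):=f_1(z)f_2(t)$, define
\[
u:=\Pi(f\Theta),\qquad\omega:=\dc u=\Pi(\dd f\wedge\Theta).
\]
Both forms are supported in $N$, and they are smooth on $\BB_r$ by~\eqref{eq:spike}. Consider a point $(z,\tau)$ with $\ell:=|z|\in(0,\frac14)$. Near $(z/\ell,0)$ we have
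\[
\lambda_{(0,\tau),\ell}^*(\dd f\wedge\Theta)=\ell^2f_2'(\tau+\ell^2t)\,\dd t\wedge\Theta .
\]
Every derivative of this form is $O(\ell^2)$ there. We apply $\Pi$ and use $w_{2n}=2n+1$ to get $|\omega(z,\tau)|\le C|z|^{1-2n}$. The same bound is clear for $|z|\ge\frac14$. By~\eqref{eq:spike},
\begin{equation}\label{eq:omega}
\|\omega\|_{L^p(\BB_r)}\le Cr^{-\mu}|\log r|,\qquad\mu:=\max\Big\{0,\ 2n-1-\frac{2n}p\Big\}.
\end{equation}

We next construct the cycle. The closed form $\Pi\Theta$ is not exact on $O:=\{1<|z|<2,\ |t|<1\}$. So there is a cycle $\gamma_0\in\cD_{2n-1}(O)$ with $\langle\Pi\Theta,\gamma_0\rangle=1$. Let $\ell:=32r$ and
\[
\gamma:=\int_2^3(\lambda_{(0,\tau),\ell})_*\gamma_0\;\dd\tau .
\]
For small $r$, this cycle is supported in $\{\ell<|z|<2\ell,\ \frac32<t<\frac72\}$. That set lies in $\BB_r$, and $f=1$ on it. The invariance of $\Theta$ gives $\langle u,\gamma\rangle=1$. At each point, only an interval of values of $\tau$ of length $2\ell^2$ contributes to $\gamma$. With $w:=w_{2n-1}$, formula~\eqref{eq:push} gives $|\gamma|\le C\ell^{w-Q+2}=C\ell^{w-2n}$. The support has measure at most $C\ell^{2n}$, so
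\begin{equation}\label{eq:gamma}
\|\gamma\|_{L^{q'}}\le Cr^{w-2n/q},\qquad \frac1q+\frac1{q'}=1 .
\end{equation}

Since $\BB_r$ is contractible, $\gamma=\bc\beta$ for some $\beta\in\cD_{2n}(\BB_r)$. Every primitive $\phi$ of $\omega$ therefore satisfies $\langle\phi,\gamma\rangle=\langle\omega,\beta\rangle=\langle u,\gamma\rangle=1$. Combining~\eqref{eq:scaled}, \eqref{eq:omega}, and~\eqref{eq:gamma}, we obtain
\[
1\le Cr^\kappa|\log r|,\qquad\kappa:=Q\Big(\frac1p-\frac1q\Big)-a_{2n}+w-\frac{2n}q-\mu .
\]
This is impossible for small $r$ if $\kappa>0$. We check the cases in the theorem.
\begin{itemize}
\item Let $n=1$, so that $a_2=2$ and $w=1$. A critical pair with $p>1$ has $p\le2<q$. Hence $\mu=0$ and $\kappa=1-2/q>0$.
\item Let $n\ge2$, so that $a_{2n}=1$ and $w=2n$. If $p\ge\frac{2n}{2n-1}$, then $\kappa=(Q+2n)(\frac1p-\frac1q)$, which is positive for every $q>p$. If $p<\frac{2n}{2n-1}$ and the pair is critical, then $\kappa=2n(1-\frac1q)>0$.\qedhere
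\end{itemize}
\end{proof}

\section{Examples in horizontal vector calculus}\label{sec:vector}

We spell out the results for $n=1$, where $Q=4$. Write $z=x+iy$ and
\[
X:=\partial_x-\tfrac y2\partial_t,\qquad Y:=\partial_y+\tfrac x2\partial_t,\qquad T:=[X,Y]=\partial_t .
\]
Rumin forms of degrees one and two correspond to horizontal vector fields. The three differentials become
\begin{gather*}
\operatorname{grad}_Hf=(Xf,Yf),\qquad\operatorname{div}_HF=XF_1+YF_2,\\
\operatorname{curl}_Hu=\big(Y(Xu_2-Yu_1)-Tu_2,\ \ Tu_1-X(Xu_2-Yu_1)\big).
\end{gather*}
The case $k=2$ of Proposition~\ref{prop:exact} and of Theorems~\ref{thm:ineq} and~\ref{thm:cc} reads as follows.

\begin{theorem}
Let $\Omega\subset\HH^1$ be a contractible bounded domain with $C^{1,1}$ boundary, for example a Kor\'anyi ball. Let $1\le p\le\infty$, and let $F\in L^p(\Omega)^2$ satisfy $\operatorname{div}_HF=0$.
\begin{enumerate}
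\item[(i)] The field $F$ has a compactly supported extension $\widetilde F$ to $\HH^1$ with $\operatorname{div}_H\widetilde F=0$ and $\|\widetilde F\|_{L^p}\le C\|F\|_{L^p}$.
\item[(ii)] If $p\le2$ and $\frac1q=\frac1p-\frac12$, then $F=\operatorname{curl}_Hu$ for a field $u$ with $\|u\|_{L^q(\Omega)}\le C\|F\|_{L^p(\Omega)}$.
\end{enumerate}
On the Carnot--Carath\'eodory ball, statement \textup{(ii)} is false for every $p\in(1,2]$.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{alestalo} P.~Alestalo. Uniform domains of higher order. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math. Dissertationes}, 94, 1994.

\bibitem{bfp20} A.~Baldi, B.~Franchi, and P.~Pansu. $L^1$-Poincar\'e inequalities for differential forms on Euclidean spaces and Heisenberg groups. \emph{Adv. Math.}, 366:107084, 2020.

\bibitem{bfp22} A.~Baldi, B.~Franchi, and P.~Pansu. Poincar\'e and Sobolev inequalities for differential forms in Heisenberg groups and contact manifolds. \emph{J. Inst. Math. Jussieu}, 21:869--920, 2022.

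\bibitem{bfp23} A.~Baldi, B.~Franchi, and P.~Pansu. Cohomology of annuli, duality and $L^\infty$-differential forms on Heisenberg groups. \emph{J. Funct. Anal.}, 285:109944, 2023.

\bibitem{bfp24} A.~Baldi, B.~Franchi, and P.~Pansu. Primitives of volume forms in Carnot groups. Preprint, 2024.

\bibitem{cm} M.~Costabel and A.~McIntosh. On Bogovski\u\i\ and regularized Poincar\'e integral operators for de~Rham complexes on Lipschitz domains. \emph{Math. Z.}, 265:297--320, 2010.

\bibitem{folland} G.~B. Folland. Subelliptic estimates and function spaces on nilpotent Lie groups. \emph{Ark. Mat.}, 13:161--207, 1975.

\bibitem{fms} B.~Franchi, F.~Montefalcone, and E.~Serra. Gaffney--Friedrichs inequality for differential forms on Heisenberg groups. \emph{Rev. Mat. Iberoam.}, 35, 2019.

\bibitem{gn} N.~Garofalo and D.-M. Nhieu. Isoperimetric and Sobolev inequalities for Carnot--Carath\'eodory spaces and the existence of minimal surfaces. \emph{Comm. Pure Appl. Math.}, 49:1081--1144, 1996.

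\bibitem{gs} F.~Gmeineder and S.~Schiffer. Extensions of divergence-free fields in $L^1$-based function spaces. arXiv:2408.04513, 2024.

\bibitem{hz} P.~Haj{\l}asz and S.~Zimmerman. Geodesics in the Heisenberg group. \emph{Anal. Geom. Metr. Spaces}, 3:325--337, 2015.

\bibitem{hs} W.~Hebisch and A.~Sikora. A smooth subadditive homogeneous norm on a homogeneous group. \emph{Studia Math.}, 96:231--236, 1990.

\bibitem{hy} J.~Heinonen and S.~Yang. Strongly uniform domains and periodic quasiconformal maps. \emph{Ann. Acad. Sci. Fenn. Ser. A I Math.}, 20:123--148, 1995.

\bibitem{hlz} R.~Hiptmair, J.~Li, and J.~Zou. Universal extension for Sobolev spaces of differential forms and applications. \emph{J. Funct. Anal.}, 263:364--382, 2012.

\bibitem{il} T.~Iwaniec and A.~Lutoborski. Integral estimates for null Lagrangians. \emph{Arch. Ration. Mech. Anal.}, 125:25--79, 1993.

\bibitem{jerison} D.~Jerison. The Poincar\'e inequality for vector fields satisfying H\"ormander's condition. \emph{Duke Math. J.}, 53:503--523, 1986.

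\bibitem{licht} M.~W. Licht. Universal extension operators for de~Rham complexes on bounded Lipschitz domains. arXiv:2611.39464, 2026.

\bibitem{mm} R.~Monti and D.~Morbidelli. Regular domains in homogeneous groups. \emph{Trans. Amer. Math. Soc.}, 357:2975--3011, 2005.

\bibitem{nhieu} D.-M. Nhieu. The Neumann problem for sub-Laplacians on Carnot groups and the extension theorem for Sobolev spaces. \emph{Ann. Mat. Pura Appl.}, 180:1--25, 2001.

\bibitem{pr} P.~Pansu and M.~Rumin. On the $\ell^{q,p}$ cohomology of Carnot groups. \emph{Ann. H. Lebesgue}, 1:267--295, 2018.

\bibitem{rumin94} M.~Rumin. Formes diff\'erentielles sur les vari\'et\'es de contact. \emph{J. Differential Geom.}, 39:281--330, 1994.

\bibitem{rumin99} M.~Rumin. Differential geometry on C-C spaces and application to the Novikov--Shubin numbers of nilpotent Lie groups. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 329:985--990, 1999.

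\bibitem{treves} F.~Tr\`eves. \emph{Topological Vector Spaces, Distributions and Kernels}. Academic Press, 1967.

\bibitem{weil} A.~Weil. Sur les th\'eor\`emes de de~Rham. \emph{Comment. Math. Helv.}, 26:119--145, 1952.

\end{thebibliography}

\end{document}
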